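\documentclass{article}
\usepackage[T1]{fontenc}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{defn}[theorem]{Definition}
\newtheorem{assumption}[theorem]{Assumption}
\theoremstyle{remark}
\newtheorem{rem}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\dv}{div}

\title{Convergence of entropic schemes for non-gradient systems:\\ a short proof and a correction}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
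Adams, Duong and dos Reis introduced an entropy regularised variational scheme for non-linear drift-diffusion equations without a gradient structure. Their main theorem asserts its strong $L^1$ convergence along a subsequence. We give a short proof of this theorem, with no added hypothesis, for every invertible diffusion matrix. The restriction cannot be removed: for every singular positive semi-definite matrix we construct an admissible cost for which no subsequence converges. Our proof still covers singular matrices under structural conditions on the cost, which hold for the non-linear Kramers and Kolmogorov-type equations. It rests on one Gronwall inequality and on direct estimates of translates.
\end{abstract}

\tableofcontents

\section{Introduction}

Jordan, Kinderlehrer and Otto \cite{JKO} approximated the Fokker-Planck equation by repeatedly minimising the sum of a free energy and a transport cost. Two later modifications of their scheme concern us here. Adding an entropy to the transport problem makes each step cheaper to compute \cite{Pey,CDPS}. Letting the cost depend on the time-step gives access to equations that are not gradient flows, such as the Kramers equation \cite{DPZ} and its higher order analogues \cite{DT}.

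\medskip
\textbf{Entropic regularisation for non-gradient systems.} Adams, Duong and dos Reis \cite{ADR} combined the two modifications for the equation
\begin{equation}\label{pde}
\partial_t\rho+\dv(b\rho)=\dv\big[A\big(\nabla p(\rho)+\rho\nabla f\big)\big]\quad\text{on }(0,T)\times\R^d,\qquad \rho(0)=\rho_0 .
\end{equation}
Here $b$ is a Lipschitz vector field and $A$ is a constant symmetric matrix, while $p$ and $f$ are the pressure and the potential of a free energy $\cF$. Starting from $\rho^0=\rho_0$, their scheme takes $\rho^n$ to be the minimiser of
\begin{equation}\label{scheme}
\nu\mapsto\frac1{2h}\cW_{c_h,\eps}(\rho^{n-1},\nu)+\cF(\nu),\qquad
\cW_{c_h,\eps}(\mu,\nu):=\inf_{\gamma\in\Pi(\mu,\nu)}\Big\{\int c_h\,d\gamma+\eps H(\gamma)\Big\}.
\end{equation}
Their main result, \cite[Theorem 2.13]{ADR}, states that under abstract conditions on $c_h$ a subsequence of the interpolations converges in $L^1((0,T)\times\R^d)$ to a weak solution of \eqref{pde}.

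We do not prove that statement in all its generality, because it is false when $A$ is singular. What we prove is the following.
\begin{enumerate}
\item[(i)] \textit{Invertible $A$.} The theorem holds with no further hypothesis (Theorem \ref{main}(a)).
\item[(ii)] \textit{A counterexample.} It fails for every singular positive semi-definite $A$, already with $b=0$, $f=0$ and $p(s)=s$ (Proposition \ref{counter}). So, among positive semi-definite matrices, (i) covers exactly those for which the theorem is true.
\item[(iii)] \textit{Singular $A$.} The conclusion is restored by two further conditions, one of which is used implicitly in \cite{ADR} (Theorem \ref{main}(b)). Both hold for the two Kramers costs and the Kolmogorov-type cost of \cite{ADR} (Proposition \ref{kinetic}).
\end{enumerate}

\textbf{Comparison with the existing literature.} The proof in \cite{ADR} bounds the moments on a short time interval by a chain of absorption arguments, and then restarts. It next derives a $W^{1,1}$ bound for a power of the density. For strong convergence it refers to \cite{CDPS}, which relies on the compactness theorem of Rossi and Savar\'e \cite{RS}. We replace the first part by a single Gronwall inequality for the sum of the free energy and the second moment. We replace the rest by two estimates of translates and a truncation of the pressure. No Wasserstein distance, Sobolev embedding or theorem of Aubin-Lions type is needed.

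The error in \cite{ADR} lies in the $W^{1,1}$ bound. In the proof of \cite[Lemma 6.7]{ADR} the matrix $A+B_h$ stands where its inverse should, and the inverse is unbounded as $h\to0$ if $A$ is singular. Separately, the use of Jensen's inequality in \cite[Lemma 6.3]{ADR} treats a map $\cT_h$ as volume preserving, which is not among the assumptions.

We know of no other proof in this generality. For the quadratic cost on the torus, weaker conditions on $\eps$ are treated in \cite{BHS}, and rates for the entropic scheme are studied in \cite{BC}. Closest to (iii) is the work of Brigati, Carlier, Dolbeault and Quattrocchi \cite{BCDQ}. They prove strong convergence of the unregularised kinetic scheme with $p(s)=s^m$, a quadratic potential in the velocity, and no external force. To do so they extend the $L^1$-contraction principle of \cite{JKT} to the whole space and use translation invariance in position. Our argument needs neither contraction nor invariance.

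Several ingredients are borrowed. The Euler-Lagrange equation and the discrete weak formulation follow \cite{JKO}. The mollified competitor and the modified pressure come from \cite{CDPS,ADR}. Deducing continuity in time from continuity in space by mollification is Kruzhkov's idea \cite{Kru}. Lemma \ref{lem:boot}, needed only for singular $A$, is a time-discrete version of H\"ormander's argument with commutators of flows \cite{Hor}, written with the dilations of \cite{LP}. A recent argument of this kind in continuous time is \cite{Nie}.

\medskip
\textbf{Outlook for future work.} One example of \cite{ADR} remains undecided, namely $b=0$ and $c_h=\langle(A+hI)^{-1}(x-y),x-y\rangle$ with $A$ singular. There we show that strong limit points are weak solutions, and we obtain weak convergence along a subsequence when $p$ is linear (Remark \ref{linear}). We neither prove nor disprove strong compactness.

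\medskip
\textbf{Organisation of the paper.} Section \ref{sec:main} lists the assumptions and states the theorem. Section \ref{sec:ex} states the counterexample and the applications, which are checked in Appendix \ref{app:ex}. Section \ref{sec:wp} shows that the scheme is well defined, and Section \ref{sec:proof} proves the theorem. Appendix \ref{app:comp} removes the need for volume preservation when $A$ is invertible.

\section{Main Results}\label{sec:main}

\subsection{Notation}

We write $|\cdot|$ for the Euclidean norm, $\|\cdot\|$ for the operator norm, and $B_R$ for the ball of radius $R$ about the origin. The set of probability densities with finite second moment $M(\rho)=\int|x|^2\rho$ is $\cP_2^r(\R^d)$, and \eqref{scheme} is minimised over this set. The entropy is $H(\rho)=\int\rho\log\rho$, with value $+\infty$ on measures without a density. The couplings of $\mu$ and $\nu$ form the set $\Pi(\mu,\nu)$, and $(c,\gamma):=\int c\,d\gamma$. We fix a smooth probability density $G$ supported in $B_1$ and put $G_\sigma=\sigma^{-d}G(\cdot/\sigma)$.

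Constants $C$, and those in $O(\cdot)$, may depend on the data and on a fixed test function, but not on $h$, $\eps$ or the step $n$. The time-step $h$ is always taken sufficiently small.

\subsection{The abstract framework and the main result}

\begin{assumption}[Free energy]\label{A1}
We have $\cF(\rho)=\int f\rho+U(\rho)$ with $U(\rho)=\int u(\rho)$, where $f\ge0$ is Lipschitz. The function $u:[0,\infty)\to\R$ is convex, superlinear and $C^2$ on $(0,\infty)$, with $u(0)=0$ and $u(s)\ge-Cs^\alpha$ for some $\alpha\in(\frac d{d+2},1)$. With $p(s):=su'(s)-u(s)$, there are $m\ge1$ and $C_0>0$ such that
\begin{equation}\label{pressure}
p(s)\le C_0s^m,\qquad p'(s)\ge \frac{s^{m-1}}{C_0},\qquad \frac1{C_0}\int\rho^m\le C_0M(\rho)+U(\rho)\quad\text{on }\cP_2^r(\R^d).
\end{equation}
\end{assumption}

All errors will be measured by the single function
\[
w_h(x,y):=c_h(x,y)+h^2\big(1+|x|^2+|y|^2\big).
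\]

\begin{assumption}[The cost]\label{A2}
The matrix $A$ is symmetric and $b$ is Lipschitz. The cost $c_h\ge0$ is continuous and locally Lipschitz in $y$, with $c_h+|\nabla_yc_h|\le C(h)(1+|x|^2+|y|^2)$. For some matrices $K_h=A+O(h)$,
\begin{equation}\label{cons}
|x-y|^2\le Cw_h,\qquad \big|K_h^T\nabla_yc_h-2\big(y-x-hb(y)\big)\big|\le Cw_h .
\end{equation}
Bounds on $\nabla_yc_h$ are required wherever this gradient exists.
\end{assumption}

\begin{assumption}[The regularisation]\label{A3}
There are $\beta>0$ and continuous maps $\cT_h:\R^d\to\R^d$ with
\begin{equation}\label{Th}
c_h(x,\cT_h(x)+\sigma z)\le C\big(\sigma h^{-\beta}(1+|z|^2)+h^2(1+|x|^2)\big)\qquad(x,z\in\R^d,\ 0<\sigma\le1).
\end{equation}
The parameters $h_k=T/N_k$, with $N_k\in\mathbb N$, and $\eps_k$ tend to zero, and $0<\eps_k\le\eps_k|\log\eps_k|\le Ch_k^2$.
\end{assumption}

\begin{defn}[Weak solutions]
A function $\rho\ge0$ with $\rho,p(\rho)\in L^1((0,T)\times\R^d)$ is a weak solution of \eqref{pde} if, for all $\varphi\in C_c^\infty((-\infty,T)\times\R^d)$,
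\begin{equation}\label{weak}
\int\varphi(0)\rho_0+\int_0^T\!\!\int\Big(\rho\,\partial_t\varphi+\rho\langle b-A\nabla f,\nabla\varphi\rangle+p(\rho)\dv(A\nabla\varphi)\Big)=0 .
\end{equation}
\end{defn}

\begin{rem}[Relation to the hypotheses of \cite{ADR}]\label{compare}
Assumptions \ref{A1}--\ref{A3} follow from those of \cite{ADR}, where $K_h$ is called $A+B_h$. The latter are stronger in these respects:
\begin{itemize}
\item $m$ is an integer, $c_h$ is differentiable in $y$, and $\cT_h$ is $C^1$;
\item $c_h\le C(h)(|x|^2+|y|^2)$ and $|x-y|^2\le C(c_h+h^2|x|^2+h^2|y|^2)$;
\item the vector in the second part of \eqref{cons}, paired with any $\eta\in\R^d$, is $O(h^2)(1+|\eta|)(1+|x|^2+|y|^2)+O(1)c_h$;
\item a bound similar to \eqref{Th} is imposed on $|f(\cT_h(x)+\sigma z)-f(x)|$.
\end{itemize}
Three points in \cite{ADR} need interpretation. First, \eqref{Th} is printed for all $\sigma>0$. No cost satisfies this, since \eqref{cons} forces quadratic growth in $\sigma$, and only small $\sigma$ is used there. Second, test functions must vanish at time $T$, as the weak formulation has no terminal term. Third, $b$ appears with both signs. We follow \cite[Assumption 2.5]{ADR} and the explicit formula in \cite[Definition 2.12]{ADR}, which agree with each other.
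\end{rem}

We record two consequences of \eqref{cons}. Absorbing the term $h^2|y|^2$ in its first part gives
\begin{equation}\label{absorb}
|y|^2\le C(1+|x|^2+c_h),\qquad w_h\le C\big(c_h+h^2(1+|x|^2)\big).
\end{equation}
Since $h|b(y)|\le C\sqrt{w_h}$, its second part gives
\begin{equation}\label{Kgrad}
|K_h^T\nabla_yc_h|\le C(\sqrt{w_h}+w_h).
\end{equation}
For singular $A$ this leaves some components of $\nabla_yc_h$ without a uniform bound. The next condition, which is not in \cite{ADR}, compensates for that.

\begin{assumption}[Graded cost]\label{A4}
There are an orthogonal decomposition $\R^d=E_1\oplus\dots\oplus E_q$ and a matrix $S$ with $SE_i=E_{i+1}$ for $i<q$ and $SE_q=\{0\}$, such that
\begin{equation}\label{graded}
|D_h^{-1}(y-e^{hS}x)|\le C(\sqrt{w_h}+w_h),\qquad |D_h\nabla_yc_h|\le C(\sqrt{w_h}+w_h).
\end{equation}
Here $D_\tau$ acts on $E_i$ as multiplication by $\tau^{i-1}$.
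\end{assumption}

\begin{rem}\label{trivial}
The \emph{trivial grading} is $q=1$, $S=0$, $D_\tau=I$. For it the first bound in \eqref{graded} always holds, by \eqref{cons}. If $A$ is invertible the second holds too, by \eqref{Kgrad}. So Assumption \ref{A4} is automatic for invertible $A$.
\end{rem}

\begin{theorem}[Convergence of the scheme]\label{main}
Let Assumptions \ref{A1}--\ref{A3} hold, and let $\rho_0\in\cP_2^r(\R^d)$ have $\cF(\rho_0)<\infty$. Run \eqref{scheme} with $(h,\eps)=(h_k,\eps_k)$ and set $\rho_k(t)=\rho^n$ for $t\in[(n-1)h,nh)$, $1\le n\le N_k$.
\begin{enumerate}
\item[(a)] If $A$ is invertible, then $(\rho_k)$ is relatively compact in $L^1((0,T)\times\R^d)$, and every limit point is a weak solution of \eqref{pde}.
\item[(b)] Let $A$ be arbitrary, and suppose that each $\cT_h$ preserves Lebesgue measure. Then every limit point of $(\rho_k)$ in $L^1((0,T)\times\R^d)$ is a weak solution of \eqref{pde}. If Assumption \ref{A4} holds, then $(\rho_k)$ is relatively compact in that space.
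\end{enumerate}
\end{theorem}

\section{Concrete Problems}\label{sec:ex}

\subsection{A singular diffusion matrix: failure of compactness}

Let $A$ be singular and positive semi-definite. Choose orthonormal coordinates whose first basis vector $\mathbf e_1$ lies in $\ker A$. Take $b=0$, $f=0$, $u(s)=s\log s$ and
\begin{equation}\label{badcost}
c_h(x,y)=\big\langle(A+h^2I)^{-1}v,v\big\rangle,\qquad v:=y-x-h^2\sin(x_1/h)\,\mathbf e_1 .
\end{equation}

\begin{prop}\label{counter}
These data satisfy Assumptions \ref{A1}--\ref{A3} with $\cT_h=\mathrm{id}$, in the stronger form of Remark \ref{compare}. For every $\rho_0\in\cP_2^r(\R^d)$ with $H(\rho_0)<\infty$, no subsequence of $(\rho_k)$ converges in $L^1((0,T)\times\R^d)$.
\end{prop}

The cost contains a drift of size $h$, which disappears from the limit equation. Its wavelength is also of order $h$, so in unit time it creates oscillations of order one. The diffusivity $h^2$ along $\mathbf e_1$ is too weak to remove them.

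\subsection{The Kramers equation and diffusions of Kolmogorov type}

Write $x=(x_1,\dots,x_q)\in(\R^{\tilde d})^q$, and let $g:\R^{\tilde d}\to\R$ have Lipschitz gradient. Let $A$ be the orthogonal projection onto the last block, and let $b(x)=(x_2,\dots,x_q,-\nabla g(x_1))$. Then \eqref{pde} is the non-linear Kramers equation if $q=2$, and the Kolmogorov-type equation of \cite{ADR} if $g=0$. Following \cite{DPZ,DT}, set
\begin{equation}\label{kincost}
c_h(x,y)=h\inf_\xi\int_0^h\big|\xi^{(q)}+\nabla g(\xi)\big|^2dt,
\end{equation}
where $(\xi,\dot\xi,\dots,\xi^{(q-1)})$ runs from $x$ to $y$. We also allow the variant in which $\nabla g(\xi)$ is frozen at $\nabla g(x_1)$. For $q=2$ this variant is the explicit cost $|y_2-x_2+h\nabla g(x_1)|^2+12\big|\frac{y_1-x_1}h-\frac{x_2+y_2}2\big|^2$.

\begin{prop}\label{kinetic}
Both costs satisfy Assumptions \ref{A2} and \ref{A4}, and they satisfy \eqref{Th} with a volume preserving $\cT_h$. Hence, for $\cF$, $\rho_0$, $h_k$ and $\eps_k$ as in Theorem \ref{main}, a subsequence of $(\rho_k)$ converges in $L^1((0,T)\times\R^d)$ to a weak solution.
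\end{prop}

This recovers \cite[Propositions 3.3--3.5]{ADR} in the subsequential form that their main theorem would give.

\section{Well Posedness of the Scheme}\label{sec:wp}

By \eqref{pressure}, the functional $\cE:=1+(C_0+1)M+\cF$ satisfies
\begin{equation}\label{E}
\cE(\rho)\ge1+M(\rho)+\frac1{C_0}\int\rho^m .
\end{equation}
Convexity gives $p\ge0$. From $(u/s)'=p/s^2$, $u''=p'/s$ and $s\log(1/s)\le s|x|+e^{-|x|}$ we obtain, for all $s>0$ and $x\in\R^d$,
\begin{equation}\label{u}
-u(s)\le C\big(s(1+|x|)+e^{-|x|}\big),\qquad u'(s)\le C(1+s^m),\qquad s\log^+s\le C(|u(s)|+s).
\end{equation}
In particular, $\cE(\mu)<\infty$ implies that $u(\mu)\in L^1$ and that $H(\mu)$ is finite. For $\gamma\in\Pi(\mu,\nu)$, the relative entropy of $\gamma$ with respect to the probability density $\mu(x)e^{-\pi|y|^2}$ is non-negative, that is,
\begin{equation}\label{gibbs}
H(\gamma)\ge H(\mu)-\pi M(\nu).
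\end{equation}
We carry out the two minimisations in \eqref{scheme} at once.

\begin{prop}\label{wp}
Let $\cE(\mu)<\infty$ and $0<\eps\le h$. Among the densities $\gamma\in\cP_2^r(\R^{2d})$ with first marginal $\mu$, the functional
\[
J(\gamma):=\frac1{2h}\big((c_h,\gamma)+\eps H(\gamma)\big)+\cF(\nu),\qquad \nu:=\text{the second marginal of }\gamma,
\]
has a unique minimiser. Its second marginal is the unique minimiser of \eqref{scheme} for $\rho^{n-1}=\mu$, and has finite $\cE$.
\end{prop}

\begin{proof}
We have $J(\mu\otimes\mu)<\infty$. By \eqref{pressure}, \eqref{gibbs} and \eqref{absorb}, $J(\gamma)\ge\frac1{4h}(c_h,\gamma)-C(\mu)$. So by \eqref{absorb} a minimising sequence has bounded second moments, and is tight. It is classical that $H$ and $U$, set to $+\infty$ on measures without a density, are lower semi-continuous under weak convergence with bounded second moments \cite[Section 9.3]{AGS}, \cite{CDPS}. The same is true of the integrals of the non-negative continuous functions $c_h$ and $f$. Hence a minimiser exists, and it is unique because $H$ is strictly convex. The same argument with $\nu$ fixed shows that the infimum defining $\cW_{c_h,\eps}(\mu,\nu)$ is attained when it is finite. This gives the last assertion.
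\end{proof}

We write $\gamma^n\in\Pi(\rho^{n-1},\rho^n)$ for the minimiser at step $n$.

\section{Proof of the Main Result}\label{sec:proof}

Throughout this section Assumptions \ref{A1}--\ref{A3} hold, and either $A$ is invertible or the maps $\cT_h$ preserve Lebesgue measure. We drop the index $k$ from $h$, $\eps$ and $N$.

\subsection{Discrete Euler-Lagrange equations}

\begin{lemma}
The function $P^n:=p(\rho^n)+\frac\eps{2h}\rho^n$ belongs to $W^{1,1}(\R^d)$, and
\begin{equation}\label{EL}
\nabla P^n(y)=-\rho^n(y)\nabla f(y)-\frac1{2h}\int\nabla_yc_h(x,y)\,\gamma^n(x,y)\,dx .
\end{equation}
\end{lemma}

\begin{proof}
Let $\eta\in C_c^\infty(\R^d;\R^d)$, $\Phi_s=\mathrm{id}+s\eta$ and $j_s=\det D\Phi_s$, with $|s|$ small. On the image of $\gamma^n$ under $(x,y)\mapsto(x,\Phi_s(y))$, the value of $J$ is
\[
\frac1{2h}\int\big(c_h(x,\Phi_s(y))-\eps\log j_s(y)\big)d\gamma^n+\frac\eps{2h}H(\gamma^n)+\int\big(f(\Phi_s)\rho^n+j_su(\rho^n/j_s)\big)dy .
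\]
This is least at $s=0$. We have $\partial_sj_s|_{s=0}=\dv\eta$ and $\partial_j[ju(r/j)]=-p(r/j)$. Differentiation under the integral is justified by \eqref{pressure}, \eqref{E}, the growth bound on $\nabla_yc_h$ and the absolute continuity of $\gamma^n$. It gives
\[
\int P^n\dv\eta=\int\rho^n\langle\nabla f,\eta\rangle+\frac1{2h}\int\langle\nabla_yc_h,\eta(y)\rangle\,d\gamma^n .
\]
This is \eqref{EL}, and both $P^n$ and the right-hand side of \eqref{EL} are integrable.
\end{proof}

\subsection{A priori estimates}

\begin{lemma}[A competitor]\label{lem:comp}
If $h\cE(\mu)\le1$, there are $\bar\nu\in\cP_2^r(\R^d)$ and $\bar\gamma\in\Pi(\mu,\bar\nu)$ such that
\[
w_h\le Ch^2(1+|x|^2)\quad\bar\gamma\text{-a.e.},\qquad H(\bar\gamma)\le H(\mu)+C|\log h|,\qquad U(\bar\nu)\le U(\mu)+Ch\cE(\mu).
\]
\end{lemma}

\begin{proof}
Suppose that $\cT_h$ preserves Lebesgue measure; the other case is treated in Appendix \ref{app:comp}. Take $\sigma=h^{\beta+2}$ and $\bar\gamma(x,y)=\mu(x)G_\sigma(y-\cT_h(x))$. The first bound follows from \eqref{Th} and \eqref{absorb}, and the second from $H(\bar\gamma)=H(\mu)+H(G)-d\log\sigma$. Since $\int G_\sigma(y-\cT_h(x))\,dx=1$, Jensen's inequality gives $u(\bar\nu(y))\le\int u(\mu(x))G_\sigma(y-\cT_h(x))\,dx$. Hence $U(\bar\nu)\le U(\mu)$.
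\end{proof}

\begin{lemma}
We have
\begin{equation}\label{apriori}
\max_{n\le N}\cE(\rho^n)\le C,\qquad\sum_{n=1}^N(w_h,\gamma^n)\le Ch,\qquad\sum_{n=1}^N(\sqrt{w_h}+w_h,\gamma^n)\le C .
\end{equation}
\end{lemma}

\begin{proof}
Write $\cE_n=\cE(\rho^n)$, suppose that $h\cE_{n-1}\le1$, and apply Lemma \ref{lem:comp} to $\mu=\rho^{n-1}$. Since $|f(y)-f(x)|\le C\sqrt{w_h}$, we have $\cF(\bar\nu)\le\cF(\rho^{n-1})+Ch\cE_{n-1}$. Also $\eps|\log h|\le\eps|\log\eps|\le Ch^2$. So $J(\gamma^n)\le J(\bar\gamma)$ and \eqref{gibbs} give
\[
\frac1{2h}(w_h,\gamma^n)+\cF(\rho^n)\le\cF(\rho^{n-1})+Ch(\cE_{n-1}+\cE_n).
\]
By \eqref{cons} and Young's inequality,
\[
(C_0+1)(|y|^2-|x|^2)\le C\sqrt{w_h}\,(|x|+|y|)\le\frac{w_h}{4h}+Ch(|x|^2+|y|^2).
\]
Integrate this against $\gamma^n$ and add the two inequalities:
\begin{equation}\label{gronwall}
\cE_n+\frac1{4h}(w_h,\gamma^n)\le\cE_{n-1}+Ch(\cE_{n-1}+\cE_n).
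\end{equation}
Thus $\cE_n\le e^{4Ch}\cE_{n-1}$. Once $he^{4CT}\cE_0\le1$, induction gives \eqref{gronwall} and $\cE_n\le e^{4CT}\cE_0$ for all $n\le N$. Summing \eqref{gronwall} gives the second bound. The third follows because $\sqrt{w_h}\le w_h/h$.
\end{proof}

\subsection{The limiting procedure}

Let $P_k$ be the piecewise constant interpolation of the $P^n$. By \eqref{E} and \eqref{apriori}, it is bounded in $L^1((0,T)\times\R^d)$.

\begin{lemma}\label{lem:limit}
Every limit point $\rho$ of $(\rho_k)$ in $L^1((0,T)\times\R^d)$ is a weak solution of \eqref{pde}.
\end{lemma}

\begin{proof}
\textit{Step 1: the discrete weak formulation.} For $\psi\in C_c^\infty(\R^d)$, Taylor's formula and \eqref{cons} give
\[
\psi(y)-\psi(x)=\big\langle hb(y)+\tfrac12K_h^T\nabla_yc_h,\nabla\psi(y)\big\rangle+O(w_h).
\]
Integrating against $\gamma^n$ and using \eqref{EL},
\[
\int\psi\,(\rho^n-\rho^{n-1})=h\int\Big(\rho^n\langle b-K_h^T\nabla f,\nabla\psi\rangle+P^n\dv(K_h\nabla\psi)\Big)+O\big((w_h,\gamma^n)\big).
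\]
Take $\psi=\varphi((n-1)h,\cdot)$, sum by parts, and use \eqref{apriori}. With $\varphi_h(t):=\varphi(h\lfloor t/h\rfloor)$ we get
\begin{equation}\label{dweak}
\int\varphi(0)\rho_0+\int_0^T\!\!\int\Big(\rho_k\partial_t\varphi+\rho_k\langle b-K_h^T\nabla f,\nabla\varphi_h\rangle+P_k\dv(K_h\nabla\varphi_h)\Big)=O(h).
\end{equation}

\textit{Step 2: the pressure.} Pass to a subsequence with $\rho_k\to\rho$ in $L^1$ and almost everywhere. Then $P_k\to p(\rho)$ almost everywhere, and $p(\rho)\in L^1$ by Fatou's lemma. For fixed $\lambda,R>0$, bounded convergence gives $\min(P_k,\lambda)\to\min(p(\rho),\lambda)$ in $L^1((0,T)\times B_R)$. So \eqref{weak} follows from \eqref{dweak} once we show that
\begin{equation}\label{tail}
\lim_{\lambda\to\infty}\limsup_{k\to\infty}\ \|K_h\|\int_0^T\!\!\int_{B_R}(P_k-\lambda)_+=0 .
\end{equation}
We may assume $K_h\neq0$. Choose a unit vector $\eta$ with $|K_h\eta|=\|K_h\|$. On almost every line parallel to $K_h\eta$, the function $(P^n-\lambda)_+$ lies in $W^{1,1}(\R)$, so it is bounded by the $L^1$ norm of its derivative. With $Z=\{(t,y):P_k>\lambda\}$, this gives
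\[
\|K_h\|\int_0^T\!\!\int_{B_R}(P_k-\lambda)_+\le2R\int_Z|K_h^T\nabla P_k|\le CR\Big(\int_Z\rho_k+\Big(\int_Z\rho_k\Big)^{1/2}+h\Big).
\]
The last step uses \eqref{EL}, \eqref{Kgrad} and the second bound in \eqref{apriori}, with the Cauchy-Schwarz inequality for the term $\sqrt{w_h}$. Now $|Z|\le C/\lambda$, and the convergent sequence $(\rho_k)$ is uniformly integrable. This proves \eqref{tail}.
\end{proof}

\begin{rem}\label{linear}
By \eqref{u}, \eqref{apriori} and the Dunford-Pettis theorem, $(\rho_k)$ is weakly relatively compact in $L^1$. If $p$ is linear, then \eqref{dweak} passes to weak limits. In that case a subsequence converges weakly to a weak solution, without Assumption \ref{A4}.
\end{rem}

\subsubsection*{Estimates of translates}

We now use Assumption \ref{A4}. For Theorem \ref{main}(a) one may read $S=0$ and $D_\tau=I$ below, and skip Lemma \ref{lem:boot}. In general,
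\begin{equation}\label{dil}
D_\tau D_{\tau'}=D_{\tau\tau'},\qquad D_\tau e^{sS}=e^{\tau sS}D_\tau,\qquad\det e^{sS}=1 .
\end{equation}
Extend $\rho_k$ and $P_k$ by zero for $t\notin[0,T)$, and let $\|\cdot\|_1$ be the norm of $L^1(\R\times\R^d)$. On this space define the isometries
\[
V_z\phi(t,x)=\phi(t,x-z),\qquad Y_s\phi(t,x)=\phi(t-s,e^{-sS}x),\qquad\text{so that}\quad Y_sV_zY_s^{-1}=V_{e^{sS}z}.
\]
For a product $Q$ of these put $[Q]:=\|Q\rho_k-\rho_k\|_1$. Then $[QQ']\le[Q]+[Q']$ and $[Q^{-1}]=[Q]\le2T$. The moduli of continuity in space and in time are
\[
\omega(\tau,r):=\sup_{|z|\le r}[V_{D_\tau z}],\qquad\theta(\tau):=\max\big\{[Y_{jh}]:j\in\mathbb N_0,\ jh\le\tau\big\}.
\]

\begin{lemma}[Space]\label{lem:space}
With $a=\frac2{m(d+2)}$, we have $\omega(h,r)\le Cr^a$ for all $r>0$.
\end{lemma}

\begin{proof}
We may assume $r\le1$. By \eqref{EL}, \eqref{graded} and \eqref{apriori}, $\|D_h\nabla P_k\|_1\le C$. By \eqref{pressure}, $|s-s'|^m\le|s^m-s'^m|\le C|p(s)-p(s')|$. As $p$ is increasing, for $|z|\le r$ we get
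\[
\iint|V_{D_hz}\rho_k-\rho_k|^m\le C\|V_{D_hz}P_k-P_k\|_1\le Cr .
\]
H\"older's inequality on $(0,T)\times B_R$ and the moment bound outside it give $[V_{D_hz}]\le CR^dr^{1/m}+CR^{-2}$ for $R\ge2$. Take $R=2r^{-a/2}$.
\end{proof}

\begin{lemma}[Time]\label{lem:time}
Let $\kappa=e^{\|S\|}$. The first bound in \eqref{graded} alone implies
\[
\theta(\tau)\le C\tau/r+2\omega(\tau,\kappa r)\qquad(\tau>0,\ 0<r\le1).
\]
\end{lemma}

\begin{proof}
Let $0<s=jh\le\tau$. Let $\Lambda=\int V_{rD_\tau z}\,G(z)\,dz$. This is convolution in space with a probability density $G_*$ which satisfies
\[
\|G_*(\cdot-y)-G_*(\cdot-y')\|_{L^1(\R^d)}\le\frac Cr|D_\tau^{-1}(y-y')| .
\]
Since $e^{-sS}D_\tau=D_\tau e^{-(s/\tau)S}$, the operator $\Lambda$ changes each of $\rho_k$ and $Y_s\rho_k$ by at most $\omega(\tau,\kappa r)$ in norm. Therefore
\[
[Y_s]\le2\omega(\tau,\kappa r)+\sum_{i=0}^{j-1}\big\|\Lambda Y_{ih}(\rho_k-Y_h\rho_k)\big\|_1 .
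\]
Fix $i$. When $t-ih\in[(n-1)h,nh)$ with $2\le n\le N$, the function inside the norm equals
\[
\int\Big(G_*(\cdot-e^{ihS}y)-G_*(\cdot-e^{ihS}e^{hS}x)\Big)d\gamma^n(x,y).
\]
By \eqref{dil}, $\|D_\tau^{-1}e^{ihS}D_h\|=\|e^{(ih/\tau)S}D_{h/\tau}\|\le\kappa$. So by \eqref{graded} this function has $L^1(\R^d)$ norm at most $\frac Cr(\sqrt{w_h}+w_h,\gamma^n)$. The two intervals $n=1$ and $n=N+1$ contribute $2h$ to the space-time norm. By \eqref{apriori}, each of the $j$ terms is thus at most $Ch/r$.
\end{proof}

\begin{lemma}[The degenerate directions]\label{lem:boot}
We have $[V_z]\le C|z|^{a/(2q)}$ for $|z|\le1$.
\end{lemma}

\begin{proof}
We first show that
\begin{equation}\label{comm}
\omega(\tau,r)\le Cr^a+2q\,\theta(\tau)\qquad(\tau,r>0).
\end{equation}
If $\tau\le qh$, this follows from Lemma \ref{lem:space} and $D_\tau=D_hD_{\tau/h}$. Otherwise pick a multiple $s$ of $h$ in $[\frac\tau{2q},\frac\tau q]$.

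The subspaces $e^{jS}E_1$, $0\le j<q$, span $\R^d$. Indeed, let $\xi$ be orthogonal to all of them and let $v\in E_1$. The polynomial $t\mapsto\langle\xi,e^{tS}v\rangle$ has degree below $q$ and has $q$ roots, so it vanishes. Hence $\xi$ is orthogonal to every $S^iE_1=E_{i+1}$.

For $|z|\le r$ we can therefore write $D_{\tau/s}z=\sum_je^{jS}v_j$ with $v_j\in E_1$ and $|v_j|\le Cr$. Applying $D_s$ gives $D_\tau z=\sum_je^{jsS}v_j$, that is,
\[
V_{D_\tau z}=\prod_{j=0}^{q-1}Y_{js}V_{v_j}Y_{js}^{-1}.
\]
Since $v_j=D_hv_j$, Lemma \ref{lem:space} bounds $[V_{v_j}]$ by $Cr^a$. This proves \eqref{comm}.

Next, $\omega(\tau,r)\le\omega(\tau/L,L^qr)$ for $L\ge1$, because $D_\tau=D_{\tau/L}D_L$. Fix $L$ by $L^{a/2}=8q$. For $\tau\le1$, Lemma \ref{lem:time} with $r=\sqrt\tau$ and \eqref{comm} give
\[
\theta(\tau)\le C\sqrt\tau+2\omega\big(\tau/L,\kappa L^q\sqrt\tau\big)\le C\tau^{a/2}+4q\,\theta(\tau/L).
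\]
The number $\Theta=\sup_{0<\tau\le1}\tau^{-a/2}\theta(\tau)$ is finite, since $\theta=0$ on $(0,h)$. We have shown that $\Theta\le C+\Theta/2$, so $\theta(\tau)\le C\tau^{a/2}$. Finally, for $0<|z|\le1$ take $\tau=|z|^{1/q}$. Then $|D_\tau^{-1}z|\le\tau$, and \eqref{comm} gives $[V_z]\le\omega(\tau,\tau)\le C\tau^{a/2}$.
\end{proof}

\subsection{Proof of the main result}

\begin{proof}[Proof of Theorem \ref{main}]
Lemma \ref{lem:limit} identifies the limit points. By Remark \ref{trivial}, it remains to prove compactness under Assumption \ref{A4}. We use the Kolmogorov-Riesz theorem \cite[Corollary 4.27]{Bre}: a bounded subset of $L^1(\R^{1+d})$ is relatively compact if its tails are uniformly small and translation is equicontinuous on it.

The tails are controlled by the second moments in \eqref{apriori}. Translations in space are controlled by Lemma \ref{lem:space} if $q=1$, and by Lemma \ref{lem:boot} in general. For translations in time, apply Lemma \ref{lem:time} with the trivial grading, as Remark \ref{trivial} permits. For $s\in h\mathbb N_0$ it gives
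\[
\|\rho_k(\cdot-s,\cdot)-\rho_k\|_1\le Cs/r+2\sup_{|z|\le r}[V_z].
\]
The left-hand side is affine in $s$ between consecutive multiples of $h$, so the bound holds for all $s\ge0$. With $r=\sqrt s$, it tends to zero as $s\to0$, uniformly in $k$.
\end{proof}

\appendix

\section{The competitor for invertible $A$}\label{app:comp}

We prove Lemma \ref{lem:comp} for invertible $A$, with no condition on the Jacobian of $\cT_h$. Let $\mu_1$ and $\mu_2$ be the restrictions of $\mu$ to $\{h|x|\le1\}$ and $\{h|x|>1\}$, and set
\[
\bar\gamma(x,y)=\mu_1(x)G_h(y-x)+\mu_2(x)G(y-\cT_h(x)).
\]
Then $H(\bar\gamma)\le H(\mu)+H(G)+d|\log h|$.

\textit{The cost.} Put $\ell=h(1+|x|)$. By \eqref{Th} with $z=0$ and $\sigma\to0$, \eqref{absorb} and \eqref{cons}, both $\sqrt{w_h(x,\cT_h(x))}$ and $|\cT_h(x)-x|$ are at most $C\ell$. By \eqref{Kgrad}, $|\nabla_yw_h|\le C(\sqrt{w_h}+w_h)$. So $\log(1+\sqrt{w_h})$ is Lipschitz in $y$ with a uniform constant, and
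\[
1+\sqrt{w_h(x,y)}\le(1+C\ell)\,e^{C|y-\cT_h(x)|}.
\]
On the first part of $\bar\gamma$ we have $\ell\le2$ and $|y-\cT_h(x)|\le C\ell$. On the second we have $\ell\ge1$ and $|y-\cT_h(x)|\le1$. In both cases $\sqrt{w_h}\le C\ell$.

\textit{The internal energy.} Write $\bar\nu=\nu_1+\nu_2$ accordingly, so that $\nu_1=G_h*\mu_1$. We have $\int\nu_2=\int\mu_2\le h^2M(\mu)\le h$, and hence $\nu_2\le Ch$. The bound on $u'$ in \eqref{u} gives $u(\bar\nu)\le u(\nu_1)+C(1+\nu_1^m)\nu_2$. By Jensen's inequality,
\[
U(\bar\nu)\le U(\mu_1)+Ch\Big(1+\int\mu^m\Big).
\]
The first bound in \eqref{u} gives
\[
U(\mu_1)-U(\mu)=-\int_{h|x|>1}u(\mu)\le C\int_{h|x|>1}\big((1+|x|)\mu+e^{-|x|}\big)\le Ch\big(1+M(\mu)\big).
\]
With \eqref{E}, these yield $U(\bar\nu)\le U(\mu)+Ch\cE(\mu)$. \qed

\section{Verification for the examples}\label{app:ex}

\subsection{The counterexample}

\begin{proof}[Proof of Proposition \ref{counter}]
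\textit{The assumptions.} Assumption \ref{A1} holds with $m=1$ and $C_0$ large, because $p(s)=s$ and $H+C_0M\ge\frac d2\log(C_0/\pi)$. Take $K_h=A+h^2I$. With $v$ as in \eqref{badcost},
\[
K_h^T\nabla_yc_h=2v,\qquad |v|^2/C\le c_h\le h^{-2}|v|^2,\qquad|v-(y-x)|\le\min(h^2,h|x|).
\]
These give Assumption \ref{A2} and the stronger bounds in Remark \ref{compare}. They also give $c_h(x,x+\sigma z)\le2h^{-2}\sigma^2|z|^2+2h^2$, which implies \eqref{Th} with $\cT_h=\mathrm{id}$ and $\beta=2$. The condition on $f\circ\cT_h$ is trivial since $f=0$. As the identity preserves volume, \eqref{EL} and \eqref{apriori} apply.

\textit{The oscillations.} Put $\xi=x_1/h$, $\zeta=y_1/h$ and $\delta=v_1/h=\zeta-\xi-h\sin\xi$. Then $\delta^2\le c_h$ and $\partial_{y_1}c_h=2\delta/h$. In particular $|\zeta-\xi|^2\le2w_h$, so Taylor's formula gives
\[
\cos\zeta-\cos\xi=-\delta\sin\zeta-h\sin^2\zeta+O(w_h).
\]
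Multiplying the first component of \eqref{EL} by $\sin\zeta$ and integrating by parts,
\[
\int\delta\sin\zeta\,d\gamma^n=h\Big(1+\frac\eps{2h}\Big)\int\rho^n\cos\zeta\,dy .
\]
Let $I_k(t)=\int\rho_k(t,y)\cos(y_1/h)\,dy$ and $\tilde I_k(t)=\int\rho_k(t,y)\cos(2y_1/h)\,dy$. Integrate the Taylor expansion against $\gamma^n$, sum over $n$, and use \eqref{apriori} and $\eps\le Ch^2$. Uniformly for $t\in(0,T)$,
\[
I_k(t)=\int\rho_0(x)\cos(x_1/h)\,dx-\int_0^t\Big(I_k+\frac12-\frac12\tilde I_k\Big)ds+O(h).
\]
By the Riemann-Lebesgue lemma the first integral tends to zero. If a subsequence of $(\rho_k)$ converged in $L^1$, the same lemma and dominated convergence would give $I_k,\tilde I_k\to0$ in $L^1(0,T)$ along it. The limit of the identity would be $0=-t/2$, a contradiction.
\end{proof}

\subsection{The Kramers and Kolmogorov-type costs}

\begin{proof}[Proof of Proposition \ref{kinetic}]
Let $Sx=(x_2,\dots,x_q,0)$, let $E_i$ be the block of $x_{q+1-i}$, and regard $\nabla g$ as taking values in $E_1$. Put $z=D_h^{-1}(y-e^{hS}x)$, so that $\nabla_z=D_h\nabla_y$. For a curve $\xi$ in \eqref{kincost} and $s\in[0,1]$, let $X(s)=(\xi,\dots,\xi^{(q-1)})(hs)$ and $\phi(s)=h\xi^{(q)}(hs)\in E_1$. Then
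\[
X(s)=e^{hsS}x+D_h\int_0^se^{(s-s')S}\phi(s')\,ds' .
\]
Writing $\|\cdot\|_2$ for the norm of $L^2(0,1;E_1)$, we obtain
\[
\sqrt{c_h}=\inf\big\{\|\chi\|_2:\cL\phi=z\big\},\qquad\chi:=\phi+h\nabla g(X_1),\qquad\cL\phi:=\int_0^1e^{(1-s)S}\phi(s)\,ds .
\]
For the frozen cost, $\nabla g(X_1)$ is replaced by $\nabla g(x_1)$ and the argument is the same. The map $\cL$ is onto by Hermite interpolation, so $\Gamma=\cL\cL^*$ is invertible.

We have $\|\chi-\phi\|_2\le Ch(1+|x|+\|\phi\|_2)$, and $\phi\mapsto X$ is compact. So the infimum is attained, and a minimiser satisfies $\|\phi\|_2\le C\sqrt{w_h}$. Hence $|z|$ and $\sup_s|X(s)-x|$ are at most $C\sqrt{w_h}$. This gives the first bounds in \eqref{graded} and \eqref{cons}.

Adding $\cL^*\Gamma^{-1}z'$ to $\phi$ changes $z$ by $z'$, and changes $\chi$ by $\cL^*\Gamma^{-1}z'+O(h|z'|)$. So $\sqrt{c_h}$ is Lipschitz in $z$ with a uniform constant, which gives the second bound in \eqref{graded}. At $z=0$, the choice $\phi=0$ shows that $\sqrt{c_h}\le Ch(1+|x|)$. These two facts give the growth bounds in Assumption \ref{A2}. They also give \eqref{Th} with $\beta=2q$ and the volume preserving map $\cT_h=e^{hS}$.

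Finally, the same perturbation of a minimiser shows that $\nabla_zc_h=2\Gamma^{-1}\cL\chi+O(h\sqrt{c_h})$ wherever the gradient exists. Let $K_h^T=e^{-hS}D_h\Gamma D_h$. This is $A+O(h)$, because $D_h=A+O(h)$ and $A\Gamma A=A$. For constant $v\in E_1$ we have $e^{-hS}D_h\cL v=v+O(h|v|)$. Since $|X_1-y_1|\le C\sqrt{w_h}$ and $h\sqrt{w_h}\le w_h$,
\[
K_h^T\nabla_yc_h=2(e^{-hS}y-x)+2h\nabla g(y_1)+O(w_h)=2\big(y-x-hb(y)\big)+O(w_h).
\]
This is the second bound in \eqref{cons}, and Theorem \ref{main}(b) applies.
\end{proof}

\end{document}
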